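\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\C{{\mathbb{C}}}
\def\cE{{\mathcal{E}}}
\def\cC{{\mathcal{C}}}
\def\cO{{\mathcal{O}}}
\def\cB{{\mathcal{B}}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\begin{document}

\title[Analytic hypoellipticity and vanishing eigenvalues]{Analytic Hypoellipticity in the Presence\\ of Vanishing Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an analytic operator whose principal symbol vanishes exactly to order two on a symplectic manifold $\Sigma$, with arbitrary lower order terms. We prove that its analytic hypoellipticity is equivalent to that of an analytic system on $\Sigma$. If the vanishing eigenvalue of the localized operator is simple and of principal type, the Egorov--H\"ormander condition on it is necessary and sufficient for analytic hypoellipticity near the point. For a simple eigenvalue, any loss of less than $2$ derivatives implies analytic hypoellipticity.

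The main tool is a complex canonical transformation. Two model operators show that the bound $2$ and the simplicity assumption are sharp.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

At a double characteristic point, the regularity of the solutions of $Pu=f$ is not determined by the principal symbol alone. In the $C^\infty$ category the effect of the lower order terms is measured by the loss of derivatives. An operator of order $m$ \emph{loses $r$ derivatives} at $\rho\in T^*\R^n\setminus0$ if, for every $s$ and every distribution $u$, $Pu\in H^s$ at $\rho$ implies $u\in H^{s+m-r}$ at $\rho$.

Suppose that the principal symbol is transversally elliptic along a symplectic manifold $\Sigma$. To each point of $\Sigma$ one attaches a harmonic oscillator, the localized operator, whose eigenvalues are symbols on $\Sigma$. If none of them vanishes, $P$ loses one derivative \cite{Sj74,B74,BGH}. It is then analytic hypoelliptic, by the theorem of Treves \cite{Trv} and Tartakoff \cite{Ta}; see also \cite{Me,Sj83}.

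If an eigenvalue vanishes, the loss is at least $3/2$. Helffer \cite{He} studied the loss $3/2$, and Parenti and Parmeggiani \cite{PP} treated larger losses by reducing $P$ to an operator on $\Sigma$. Less is known in the analytic category. Stein \cite{St} and Kwon \cite{Kw} considered an eigenvalue that vanishes identically and is compensated by an elliptic term of lower order. When $\Sigma$ has codimension two, so that the principal symbol factors, Kashiwara, Kawai and Oshima \cite{KKO} related the microfunction solutions to an operator on $\Sigma$. In arbitrary codimension, Albano, Bove and Tartakoff \cite{ABT} proved analytic hypoellipticity when the lowest eigenvalue $q$ vanishes on a symplectic submanifold of codimension two on which $i^{-1}\{\bar q,q\}>0$. This is a case of loss $3/2$.

The purpose of this paper is to replace that sufficient condition by necessary and sufficient ones. We first prove an analytic reduction to $\Sigma$, in any codimension and with no assumption on the lower order terms. We then characterize analytic hypoellipticity when the vanishing eigenvalue is simple and of principal type. This eigenvalue need not be the lowest one, its zero set need not be symplectic or even smooth, and its first nonzero bracket may have any length. Finally we show that, for a simple eigenvalue, the losses which force analytic hypoellipticity are exactly those below $2$. Outside principal type we do not give a criterion in terms of symbols. In that generality the problem contains the same problem for arbitrary analytic systems (Section \ref{ss:univ}).

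Our method is different from that of \cite{ABT}. We represent microfunctions by holomorphic functions in a strictly pseudoconvex domain, following Kashiwara and Kawai \cite{KK}. We choose the representation so as to straighten the two complex involutive manifolds through $\Sigma$ which occur in \cite{Sj74,B74}. Then $P$ becomes a perturbation of an Euler operator. A Grushin problem for it can be solved by a Neumann series, in the spirit of the Fuchsian theory of \cite{KKS}.

For the reduced scalar operator we use the model $\partial/\partial z_1$. This is the approach of Tr\'epreau \cite{Tr} to analytic hypoellipticity in principal type; see also \cite{Him,HZ}. The scalar results of Section \ref{s:pt} overlap with his, and we claim no priority for them. We prove them in the form that we need.

\section{Statement of the results}

Let $P=p(x,D)+p_{m-1}(x,D)+\cdots$ be a classical analytic pseudodifferential operator of order $m$, defined in a conic neighborhood of $\rho\in T^*\R^n\setminus0$. We assume
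\begin{itemize}
\item[$(H1)$] $p$ vanishes exactly to order two on a conic, symplectic, real analytic manifold $\Sigma\ni\rho$ of codimension $2\nu\geq2$, and nowhere else.
\item[$(H2)$] The Hessian of $p$ at $\rho$ takes its values in a closed convex cone $\Gamma\subset\C$ containing no line.
\end{itemize}
These are the first two assumptions of \cite{ABT}. Let $\sigma=d\xi\wedge dx$, and define the Hamilton matrix $F$ on $\Sigma$ by $\sigma(v,Fw)=\frac12\hess p\,(v,w)$. Its nonzero eigenvalues are $\pm i\mu_1,\dots,\pm i\mu_\nu$, with $\mu_j(\rho)\in\Gamma$. The eigenvalues of the localized operator are
$$
q_\alpha=p^s+\sum_{j=1}^\nu(2\alpha_j+1)\mu_j,\qquad \alpha\in\N^\nu,
$$
where $p^s=p_{m-1}+\frac i2\sum\partial_{x_j}\partial_{\xi_j}p$. Set
$$
I=\{\alpha\ |\ q_\alpha(\rho)=0\},\qquad N=\#I<\infty,\qquad q=\prod_{\alpha\in I}q_\alpha .
$$
The function $q$ is homogeneous and real analytic on $\Sigma$ near $\rho$. We put $d=n-\nu$ and identify $\Sigma$ near $\rho$ with an open cone in $T^*\R^d$, by real analytic homogeneous canonical coordinates.

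We say that $P$ is \emph{analytic hypoelliptic at $\rho$} if $\rho\notin WF_a(Pu)$ implies $\rho\notin WF_a(u)$ for every distribution $u$. Replacing $WF_a$ by $WF$ defines $C^\infty$ hypoellipticity at $\rho$. Let $\cC$ be the space of germs of microfunctions at $\rho$. Let $\cC^s\subset\cC$ consist of the classes of the distributions which are $H^s$ at $\rho$, and let $\cC^{-\infty}=\bigcup\cC^s$. Thus analytic hypoellipticity at $\rho$ means injectivity on $\cC^{-\infty}$. The corresponding objects on $\R^d$ carry a subscript $0$.

\begin{theorem}\label{t:1}
Assume $(H1)$ and $(H2)$. There is an $N\times N$ matrix $Q$ of classical analytic operators of order $0$, defined near $\rho$ in $T^*\R^d$, with the following properties.
\begin{itemize}
\item[(i)] The determinant of its principal symbol is a nonvanishing multiple of $q$.
\item[(ii)] The kernel of $P$ in $\cC$ is isomorphic to the kernel of $Q$ in $\cC_0^N$. The isomorphism and its inverse preserve distributions and lose at most a fixed number of Sobolev derivatives.
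\end{itemize}
In particular, $P$ is analytic hypoelliptic at $\rho$ if and only if $Q$ is.
\end{theorem}

For $N=0$ this is the Treves--Tartakoff theorem, and for $\nu=1$ it is close to \cite{KKO}. Our third assumption is
\begin{itemize}
\item[$(H3)$] $N=1$, that is, the vanishing eigenvalue $q$ is simple.
\end{itemize}

We say that $q$ is of \emph{principal type} at $\rho$ if $dq(\rho)$ is not a complex multiple of the canonical one-form of $\Sigma$. It is of \emph{finite type} at $\rho$ if some iterated Poisson bracket of $\re q$ and $\im q$ is nonzero there. By Euler's identity, finite type implies principal type.

If $q$ is of principal type, we multiply it by a nonvanishing factor so that it has degree one and $H_{\re q}$ is not radial. Condition $(\overline\Psi)$ then means that $\im q$ never changes sign from $+$ to $-$ along the oriented null bicharacteristics of $\re q$. The Egorov--H\"ormander condition is
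\begin{equation}\label{eq:EH}
q\text{ is of finite type at }\rho\text{ and satisfies }(\overline\Psi)\text{ near }\rho .
\end{equation}
It is invariant under multiplication by nonvanishing symbols. An operator with principal symbol $q$ loses less than one derivative at $\rho$ if and only if \eqref{eq:EH} holds; see \cite[Sections 26.4, 27.1, 27.2]{Ho}.

\begin{theorem}\label{t:2}
Assume $(H1)$--$(H3)$ and that $q$ is of principal type at $\rho$.
\begin{itemize}
\item[(i)] $P$ is analytic hypoelliptic at $\rho$ if and only if one, and then every, classical analytic operator with principal symbol $q$ is.
\item[(ii)] If $P$ is $C^\infty$ hypoelliptic at $\rho$, it is analytic hypoelliptic at $\rho$.
\item[(iii)] $P$ is analytic hypoelliptic at every point of some conic neighborhood of $\rho$ if and only if \eqref{eq:EH} holds.
\end{itemize}
\end{theorem}

In \cite{ABT} the eigenvalue which vanishes is $q_0$. Then $(H3)$ is automatic, because $\sum\alpha_j\mu_j\neq0$ for $\alpha\ne0$. The bracket condition of \cite{ABT} is the case of \eqref{eq:EH} in which the first bracket is nonzero.

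The next statement does not assume principal type.

\begin{theorem}\label{t:3}
Assume $(H1)$--$(H3)$. If $P$ loses $r<2$ derivatives at $\rho$, it is analytic hypoelliptic at every point of a conic neighborhood of $\rho$.

The conclusion is false in general for $r=2$. If $(H3)$ is replaced by $N=2$, it is false in general already for $r=3/2$.
\end{theorem}

\begin{example}
Let $(t,y)\in\R\times\R^d$, $d\geq2$, let $g$ be real valued and analytic, and consider
$$
P=D_t^2+t^2(D_{y_1}^2+\dots+D_{y_d}^2)+(2+ig(y))D_{y_1}.
$$
Here $q_\alpha=(2\alpha+1)|\eta|+(2+ig)\eta_1$. Only $q_0$ can vanish, and it does so where $g=0$ and $2\eta_1=-|\eta|$. The null bicharacteristics of $\re q_0$ project onto the oriented lines making an angle $\pi/6$ with the $y_1$ axis.

For $g=y_1^k$, Theorem \ref{t:2} shows that $P$ is analytic hypoelliptic at every point of the cotangent bundle if and only if $k$ is even. For $g=|y|^2$, $P$ is analytic hypoelliptic, although the zero set of $q_0$ is isotropic. Neither case is covered by \cite{ABT}.
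\end{example}

\section{The operator on the complex side}

\subsection{The complex transform}\label{ss:tr}

We collect some known facts. Let $\cE$ be the ring of germs at $\rho$ of classical analytic symbols, with the composition law of the left quantization. We write $\sigma_0(A)$ for the term of degree zero of a symbol $A$ of order $\leq0$.

By \emph{canonical coordinates} we mean holomorphic homogeneous canonical coordinates $(z,\zeta)$, $z=(z',z_n)$, in a complex neighborhood of $\rho$, such that $\rho=(0,e_n)$. Let $V$ be the symplectic orthogonal of the complex radial line at $\rho$, modulo that line. It is a symplectic space with coordinates $(z',\zeta')$. Conjugation with respect to $T^*\R^n$ defines on it the Hermitian form $i^{-1}\sigma(X,\bar X)$.

We call the coordinates \emph{admissible} if this form is negative definite on $\{z'=0\}$. When $\rho=(0,e_n)$, an example is $z=x-i\xi/|\xi|+ie_n$, $\zeta=\xi$. In admissible coordinates $T^*\R^n$ becomes the half conormal bundle $\{\delta=0,\ \zeta=2i\lambda\partial\delta,\ \lambda>0\}$ of the boundary of a strictly pseudoconvex domain
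$$
\Omega=\{\delta>0\},\qquad \delta=\im z_n-\phi(z',\re z_n),
$$
where $\phi=O(|z|^2)$ is real analytic; see \cite{Sch}. The intersection of $\Omega$ with a small ball centered at $0$ is connected.

Let $\cO$ be the space of functions holomorphic in $\Omega$ near $0$, modulo those holomorphic at $0$. Let $\cO^s$ consist of the classes of functions which are in $H^s(\Omega)$ near $0$. For $s\leq0$ this means that $\delta^{-s}u\in L^2$ near $0$.

The ring $\cE$, written in the coordinates $(z,\zeta)$, acts on $\cO$ by the rule of Bony and Schapira \cite{BS}. One expands $A=\sum a_{b,k}(z)D_{z'}^bD_{z_n}^k$, $k\in\mathbb Z$, and interprets $D_{z_n}^{-1}$ by means of the primitive vanishing on $z_n=i\epsilon_0$, with $\epsilon_0>0$ small. For a given $u$, the resulting series converges locally uniformly in $\Omega\cap B$, for a small ball $B$ centered at $0$. If $A$ ranges over a family with uniform analytic symbol estimates, then $\epsilon_0$ and $B$ can be fixed, and the bounds on compact subsets of $\Omega\cap B$ are uniform.

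\begin{proposition}\label{p:T}
Given admissible coordinates, there is a linear bijection $\mathcal T:\cC\to\cO$ such that $A\mapsto\mathcal TA\mathcal T^{-1}$ is an isomorphism from $\cE$ in the real coordinates onto $\cE$ in the coordinates $(z,\zeta)$. This isomorphism preserves orders, principal symbols, and subprincipal symbols at double characteristic points. Moreover $\mathcal T\cC^s=\cO^s$ for every $s\in\R$.
\end{proposition}

This is the quantization of complex contact transformations; see \cite{SKK,KK} and \cite[Chapter XI]{KS}, and \cite{An} for distributions. The map $\mathcal T$ is an elliptic Fourier integral operator with complex phase, adapted to the Szeg\H o projector. The statement on Sobolev spaces is that of \cite{B79}, once the order of $\mathcal T$ has been normalized. See also \cite{Del} for such operators in the analytic category. From now on we omit $\mathcal T$ from the notation.

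\subsection{The normal form}

Multiplying $P$ by an elliptic operator multiplies all the $q_\alpha$ by the same nonvanishing factor. Hence we may assume that $m=1$ and that $\re\hess p$ is positive definite transversally to $\Sigma$. Then $\re\mu_j>0$, and for some $c_0>0$
\begin{equation}\label{eq:gap}
|q_\alpha(\rho)|\geq c_0(1+|\alpha|),\qquad\alpha\notin I .
\end{equation}
Let $\Lambda_\pm$ be the sum of the generalized eigenspaces of $F(\rho)$ for the eigenvalues $\pm i\mu_j$. These are Lagrangian subspaces of the complexification of $(T_\rho\Sigma)^\sigma$. The Hermitian form is positive definite on $\Lambda_+$ and negative definite on $\Lambda_-$; see \cite[Section 3]{Sj74}.

\begin{lemma}\label{l:nf}
For every $\epsilon>0$ there are admissible coordinates $z=(t,y)\in\C^\nu\times\C^d$, $\zeta=(\tau,\eta)$, with the following properties.
\begin{itemize}
\item[$(a)$] $\Sigma^{\C}=\{t=\tau=0\}$, and $(y,\eta)$ are admissible coordinates for $\Sigma$, with domain $\Omega_0=\{\delta_0>0\}$, where $\delta_0(y)=\delta(0,y)$. Near $0$,
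\begin{equation}\label{eq:dom}
\delta_0(y)-C|t|^2\leq\delta(t,y)\leq\delta_0(y)-c|t|^2,\qquad c>0.
\end{equation}
\item[$(b)$] With $\theta_{jk}=t_j\partial_{t_k}$ and suitable $A_{jk},B\in\cE$ of order $\leq 0$,
\begin{equation}\label{eq:nf}
P=\sum_{j,k=1}^\nu A_{jk}\theta_{jk}+B .
\end{equation}
On $\Sigma$ we have $\sigma_0(B)=q_0$, and the matrix $a=(\sigma_0(A_{jk}))$ has eigenvalues $2\mu_j$. The matrix $a(\rho)$ is triangular, with off-diagonal entries of modulus at most $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: the invariant manifolds.} The holomorphic field $-iH_p$ vanishes on $\Sigma^\C$. Its linearization $-2iF$ has eigenvalues $\pm2\mu_j$ in the normal directions. Consider its flow for real times. By the stable manifold theorem with holomorphic parameters, each point of $\Sigma^\C$ near $\rho$ has an unstable manifold of dimension $\nu$. These form a complex manifold $J_+$, with $T_\rho J_+=T_\rho\Sigma^\C\oplus\Lambda_+$. The stable manifolds similarly form $J_-$.

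Both manifolds are conic, since $H_p$ commutes with dilations. Since $p$ is constant along the flow, it vanishes on $J_\pm$. Under the backward flow, the vectors tangent to an unstable leaf tend to zero, while those tangent to $J_+$ stay bounded. As $\sigma$ is invariant, these two families of vectors are symplectically orthogonal. Counting dimensions, we see that $J_+$ is involutive. So is $J_-$, for the same reason.

{\bf Step 2: the coordinates.} The canonical one-form does not vanish on $\Sigma$, which is conic and symplectic. By the homogeneous Darboux theorem, $J_+$ is therefore defined by Poisson commuting functions $\tau_1,\dots,\tau_\nu$ of degree one. At $\rho$ the fields $H_{\tau_j}$ span $\Lambda_+$, so they are transversal to $J_-$. Define $t_k$, of degree zero, by
$$
H_{\tau_j}t_k=\delta_{jk},\qquad t_k|_{J_-}=0.
$$
The bracket $\{t_j,t_k\}$ vanishes on the involutive manifold $J_-$. It is annihilated by every $H_{\tau_l}$, by Jacobi's identity, so it is zero.

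Take admissible coordinates $(y,\eta)$ for $\Sigma$, and extend them as constants along the commuting fields $H_{t_j}$, $H_{\tau_j}$. We obtain canonical coordinates in which $J_+=\{\tau=0\}$ and $J_-=\{t=0\}$.

{\bf Step 3: the domain.} We have $V=V_t\oplus V_y$, where $V_t$ has coordinates $(t,\tau)$ and $V_y$ has coordinates $(y',\eta')$. The two spaces are symplectically orthogonal and stable under conjugation. The plane $\{z'=0\}$ is the sum of $\Lambda_-$ and of $\{y'=0\}\subset V_y$. Hence the coordinates are admissible.

The manifold $\Sigma$ lies in the conormal bundle of $\partial\Omega$. It is also the half conormal bundle of the boundary of the domain attached to $(y,\eta)$. Thus that domain is $\Omega\cap\{t=0\}$, and $\partial_t\phi=0$ on its boundary. Since $\phi$ does not depend on $\im z_n$, we get $\partial_t\phi=0$ on all of $\{t=0\}$.

Let $\phi_2(t)$ be the quadratic part of $\phi(t,0)$. The real points of $V_t$ are given by $\tau=-2i\partial\phi_2$. Choose linear coordinates in which $2\phi_2=|t|^2+\re(Mt\cdot t)$, with $M$ symmetric. On $\Lambda_+=\{\tau=0\}$ the Hermitian form equals $|t|^2-|Mt|^2$. Hence $\|M\|<1$ and $\phi_2$ is positive definite. Taylor's formula gives \eqref{eq:dom}.

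{\bf Step 4: the operator.} Since $p$ vanishes for $t=0$ and for $\tau=0$, we can write $p=i\sum a_{jk}t_j\tau_k$, with $a_{jk}$ of degree zero. This gives \eqref{eq:nf}. On $J_+$ the field $-iH_p$ has $t$-component $\sum a_{jk}t_j\partial_{t_k}$, so on $\Sigma$ the eigenvalues of $a$ are the $2\mu_j$. Computing the subprincipal symbol of \eqref{eq:nf} on $\Sigma$, we find $p^s=\sigma_0(B)-\frac12\tr a$. Thus $\sigma_0(B)=q_0$. A constant linear change of the variables $t$ makes $a(\rho)$ triangular, with off-diagonal entries as small as we please.
\end{proof}

\subsection{Restriction and extension}

Let $\cO_0$, $\cO_0^s$ be the spaces attached to $\Omega_0$. By \eqref{eq:dom}, a function of $y$ holomorphic in $\Omega_0$ is also holomorphic in $\Omega$, so we regard $\cO_0$ as a subspace of $\cO$. Let $\gamma:\cO\to\cO_0$ be the restriction to $t=0$, and set
$$
R_\alpha u=\gamma(\partial_t^\alpha u)/\alpha!,\qquad Ru=(R_\alpha u)_{\alpha\in I}.
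$$
By the Bony--Schapira rule, operators in the variables $y$ alone commute with $\gamma$ and with the inclusion. A symbol vanishing for $\tau=0$ belongs to $\sum\cE D_{t_j}$, and one vanishing for $t=0$ belongs to $\sum t_j\cE$. Hence
\begin{equation}\label{eq:rule}
Av=A|_{\tau=0}\,v,\qquad \gamma(Av)=A|_{t=\tau=0}\,v,\qquad A\in\cE,\ v\in\cO_0 .
\end{equation}

\begin{lemma}\label{l:sob}
Let $\ell_\alpha=(\nu+|\alpha|)/2$. For every $s\in\R$,
$$
t^\alpha\cO_0^s\subset\cO^{s+\ell_\alpha},\qquad R_\alpha\cO^{s+\ell_\alpha}\subset\cO_0^s .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:dom}, the fiber of $\Omega$ over $y$ lies in a ball of radius $C'\delta_0^{1/2}$, where $\delta\leq\delta_0$. It contains a ball of radius $c'\delta_0^{1/2}$ on which $\delta\geq\delta_0/2$. Integration in $t$ and Cauchy's inequalities give, for $r\geq0$,
$$
\int|t^\alpha v|^2\delta^{2r}\lesssim\int|v|^2\delta_0^{2r+2\ell_\alpha},\qquad
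\int|R_\alpha u|^2\delta_0^{2r+2\ell_\alpha}\lesssim\int|u|^2\delta^{2r},
$$
the integrals being taken over suitable neighborhoods of $0$ in $\Omega$ and $\Omega_0$. This proves the lemma for $s\leq-\ell_\alpha$. The elliptic operator $D_{y_d}$ commutes with both maps, which gives the result for all $s$.
\end{proof}

\section{The reduction to the characteristic manifold}

\subsection{The Grushin problem for symbols}

For $A=\sum_{k\geq0}A_{-k}$ of order $\leq0$ and $T>0$, we use the norm of Boutet de Monvel and Kr\'ee \cite{BK},
$$
\|A\|=\sum_{k,b,b'}\frac{2(2n)^{-k}k!}{(k+|b|)!\,(k+|b'|)!}\,
\big|\partial_z^b\partial_\zeta^{b'}A_{-k}(\rho)\big|\,T^{2k+|b|+|b'|}.
$$
It satisfies $\|A\circ A'\|\leq\|A\|\,\|A'\|$. A formal symbol is analytic near $\rho$ if and only if its norm is finite for some $T$. For fixed $T$, the symbols of finite norm form a Banach space, whose bounded sets satisfy uniform analytic estimates. Also $\|A-\sigma_0(A)(\rho)\|\to0$ as $T\to0$.

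Let $\cB^+$ and $\cB^-$ be the closed subspaces of symbols independent of $\tau$ and of $t$, respectively. We expand their elements as
$$
e=\sum_\alpha t^\alpha e_\alpha(y,\eta)\in\cB^+,\qquad g=\sum_\alpha\tau^\alpha g_\alpha(y,\eta)\in\cB^- .
$$
In both cases the norm is the sum of the norms of the terms. We denote by $\|\cdot\|_1$ the same sum with the weights $1+|\alpha|$. We denote by $\Pi$ the projection which keeps the terms with $\alpha\in I$. Set
$$
A\cdot e=(A\circ e)|_{\tau=0},\qquad g\cdot A=(g\circ A)|_{t=0}.
$$
These are the left action of $\cE$ on $\cE/\sum\cE D_{t_j}$ and its right action on $\cE/\sum t_j\cE$. If $A$ has order $\leq0$, both have norm at most $\|A\|$.

\begin{lemma}\label{l:gr}
If $\epsilon$ and then $T$ are small enough, the map $e\mapsto(1-\Pi)(P\cdot e)$ is a bijection from $\{e\in\cB^+\ |\ \Pi e=0,\ \|e\|_1<\infty\}$ onto $\{e\in\cB^+\ |\ \Pi e=0\}$. The same holds for the map $g\mapsto(1-\Pi)(g\cdot P)$ in $\cB^-$.
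\end{lemma}

\begin{proof}
The composition formula gives
$$
\theta_{jk}\cdot e=t_j\partial_{t_k}e,\qquad g\cdot\theta_{jk}=\tau_k\partial_{\tau_j}g .
$$
At $t=0$ we have $\partial_t^\alpha(t_j\partial_{t_k}e)=\alpha_j\partial_t^{\alpha'}e$, where $\alpha'$ is obtained from $\alpha$ by moving one unit from the place $j$ to the place $k$. The weights in the norm depend only on the lengths of the multi-indices. Therefore $\|\theta_{jk}\cdot e\|\leq\|e\|_1$, and in the same way $\|g\cdot\theta_{jk}\|\leq\|g\|_1$.

Let $P^0=\sum2\mu_j(\rho)\theta_{jj}+q_0(\rho)$. On either side it multiplies the term of index $\alpha$ by $q_\alpha(\rho)$. By \eqref{eq:gap} it is a bijection between the two spaces in the statement, and its inverse has norm at most $1/c_0$. By Lemma \ref{l:nf},
$$
\|(P-P^0)\cdot e\|\leq\Big(\sum_{j,k}\|A_{jk}-2\mu_j(\rho)\delta_{jk}\|+\|B-q_0(\rho)\|\Big)\|e\|_1 .
$$
The factor in parentheses is at most $2\nu^2\epsilon+o(1)$ as $T\to0$. We make it smaller than $c_0/2$ and apply the Neumann series.

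For $\cB^-$ we write $P=\sum\theta_{jk}A_{jk}+B'$. The commutators $[A_{jk},\theta_{jk}]$ have order $0$, and their principal symbols vanish on $\Sigma$. Hence $\sigma_0(B')(\rho)=q_0(\rho)$, and the same argument applies.
\end{proof}

We fix $\epsilon$ and $T<1$ as in the lemma.

\subsection{The effective operator}

\begin{proposition}\label{p:Q}
There are $E_\alpha\in\cE$, $\alpha\in I$, of order $\leq0$, and a matrix $Q=(Q_{\beta\alpha})_{\alpha,\beta\in I}$ of operators of order $\leq0$ in the variables $y$, such that $Ev=\sum E_\alpha v_\alpha$ satisfies
\begin{equation}\label{eq:PE}
PEv=\sum_{\beta\in I}t^\beta(Qv)_\beta,\qquad REv=v,\qquad v\in\cO_0^N .
\end{equation}
Moreover, $\det\sigma_0(Q)$ is a nonvanishing multiple of $q$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:gr} there is $E_\alpha\in\cB^+$ with $\Pi E_\alpha=t^\alpha$, $\|E_\alpha\|_1<\infty$ and $(1-\Pi)(P\cdot E_\alpha)=0$. The last equation says that
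\begin{equation}\label{eq:PEs}
P\cdot E_\alpha=\sum_{\beta\in I}t^\beta Q_{\beta\alpha}(y,\eta)
\end{equation}
for some symbols $Q_{\beta\alpha}$ of finite norm. Now \eqref{eq:PE} follows from \eqref{eq:rule}.

The part of degree zero of \eqref{eq:PEs} is $L\sigma_0(E_\alpha)=\sum t^\beta\sigma_0(Q_{\beta\alpha})$, where
$$
L=\sum a_{jk}(t,y,0,\eta)\,t_j\partial_{t_k}+\sigma_0(B)(t,y,0,\eta).
$$
The operator $L$ does not decrease the order of vanishing at $t=0$. Fix $M\geq\max_I|\alpha|$. Let $L_M(y,\eta)$ be the matrix induced by $L$ on power series in $t$, modulo terms of degree $>M$.

This matrix is block triangular with respect to the degree. By Lemma \ref{l:nf}, its block of degree $l$ has the eigenvalues $q_\beta$, $|\beta|=l$. At $\rho$ it is triangular in the basis of monomials, with diagonal entries $q_\beta(\rho)$. Hence the block $L'=(1-\Pi)L_M(1-\Pi)$ is invertible near $\rho$, and $\sigma_0(Q)$ is its Schur complement in $L_M$. It follows that
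$$
\det\sigma_0(Q)=(\det L')^{-1}\prod_{|\beta|\leq M}q_\beta .
$$
The factors with $\beta\notin I$ do not vanish at $\rho$, and the conclusion follows.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{p:U}
Let $u\in\cO$ and $w\in\cO_0^N$. If $Pu=\sum_{\beta\in I}t^\beta w_\beta$ and $Ru=0$, then $u=0$ and $w=0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We show that $\gamma(gu)=0$ in $\cO_0$ for every $g\in\cB^-$. By Lemma \ref{l:gr} there is $g'\in\cB^-$ with $\Pi g'=0$ and $(1-\Pi)(g-g'\cdot P)=0$. Thus, in $\cE$,
$$
g=g'P+\sum_{\beta\in I}c_\beta(y,D_y)D_t^\beta+\sum_jt_jG_j .
$$
Apply this identity to $u$ and restrict to $t=0$. The last sum contributes nothing. Neither does the middle one, since $Ru=0$. By \eqref{eq:rule},
$$
\gamma(g'Pu)=\sum_{\beta\in I}\gamma(g't^\beta w_\beta)=\sum_{\beta\in I}(D_\tau^\beta g')|_{\tau=0}\,w_\beta ,
$$
and this vanishes because $\Pi g'=0$.

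{\bf Step 2.} We make Step 1 uniform in $g$. Fix a representative of $u$. By Section \ref{ss:tr}, one choice of $\epsilon_0$ realizes $g\mapsto\gamma(gu)$ as a continuous linear map $K$ from $\cB^-$ to the holomorphic functions on a fixed neighborhood of $0$ in $\Omega_0$.

For large $k$, let $\mathcal G_k$ be the set of $g$ such that $Kg$ agrees, on $\Omega_0\cap\{|y|<1/k\}$, with a function holomorphic in $\{|y|<1/k\}$ and bounded there by $k$. These sets are convex and symmetric, and they are closed by Montel's theorem. By Step 1 they cover $\cB^-$. Baire's theorem shows that one of them is a neighborhood of $0$. So there are $r,C>0$ such that every $Kg$ extends holomorphically to $\{|y|<r\}$, with $|Kg|\leq C\|g\|$.

{\bf Step 3.} Take $g=(\tau/\eta_d)^\alpha$, whose norm is at most $C_1^{1+|\alpha|}$. For this $g$ we have the exact identity $D_{y_d}^{|\alpha|}Kg=(D_t^\alpha u)(0,\cdot)$. By Cauchy's inequalities, $(D_t^\alpha u)(0,\cdot)$ extends to $\{|y|<r/2\}$ and is bounded there by $C_2^{1+|\alpha|}|\alpha|!$.

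The Taylor series of $u$ with respect to $t$ therefore converges in a full neighborhood of $0$. Its sum agrees with $u$ near $\{0\}\times\Omega_0$, and so in $\Omega$ near $0$ by connectedness. Thus $u=0$ in $\cO$. Finally $w=R(Pu)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

By Proposition \ref{p:T}, applied to $\Sigma$, we may regard $Q$ as a matrix of analytic operators on $\R^d$. Statement (i) is contained in Proposition \ref{p:Q}.

By \eqref{eq:PE}, $E$ maps $\ker Q$ into $\ker P$, and $RE$ is the identity. Conversely, let $Pu=0$ and put $v=Ru$. Then
$$
P(u-Ev)=-\sum_{\beta\in I}t^\beta(Qv)_\beta,\qquad R(u-Ev)=0 .
$$
Proposition \ref{p:U} gives $u=Ev$ and $Qv=0$. Hence $E:\ker Q\to\ker P$ is an isomorphism with inverse $R$. Operators of order $0$ preserve $\cO^s$, so the statement on regularity follows from Lemma \ref{l:sob}. \qed

\section{Operators of principal type}\label{s:pt}

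In this section $Q$ is a scalar analytic operator on $\R^d$, whose principal symbol $q$ vanishes at $\rho$ and is of principal type there. In particular $d\geq2$. We may assume that $Q$ has order one. We drop the subscript $0$, and write $D_j=D_{z_j}$.

We use two results of \cite[Chapter II]{SKK}.
\begin{itemize}
\item[$(S1)$] An operator with principal symbol $\zeta_1$ near $(0,e_d)$ is conjugate to $D_1$ by an elliptic operator.
\item[$(S2)$] Let $\mathcal M=\cE/\mathcal J$, where the principal symbols of the left ideal $\mathcal J$ generate the ideal of a smooth conic Lagrangian manifold $\Lambda$. Then $\mathcal M$ has no proper nonzero submodule. If $\Lambda=\{z_d=0,\ \zeta'=0\}$, then $\mathcal M$ has a generator annihilated by $D_1,\dots,D_{d-1}$.
\end{itemize}

\subsection{Smooth solutions are analytic}

\begin{lemma}\label{l:D1}
There are admissible coordinates with $\zeta_1=q$. In these coordinates $Q$ is conjugate to $D_1$ by an elliptic operator.
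\end{lemma}

\begin{proof}
The homogeneous Darboux theorem gives canonical coordinates with $\zeta_1=q$. Let $h\in V$ be the class of $H_q(\rho)$. It does not lie in $\{z'=0\}$. The negative definite Lagrangian planes form a nonempty open set, so one of them does not contain $h$.

By Witt's theorem, a linear symplectic map fixing $h$ carries this plane to $\{z'=0\}$. Apply that map to the variables $(z',\zeta'/\zeta_d)$, keep $\zeta_d$, and correct $z_d$ by a quadratic form so as to preserve the canonical one-form. The new coordinates are admissible, and $\zeta_1$ is unchanged. Now use $(S1)$.
\end{proof}

\begin{proposition}\label{p:sm}
Suppose that every $v\in\cC^{-\infty}$ with $Qv=0$ belongs to $\cC^s$ for all $s$. Then $Q$ is injective on $\cC$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:D1} we may assume that $Q=D_1$, acting on $\cO$. Suppose that $v\neq0$ and $D_1v=0$ in $\cO$. After subtracting a function holomorphic at $0$, we have $D_1v=0$ in $U=\Omega\cap B$, for a small ball $B$. We shall construct an unbounded solution of temperate growth, by the usual $L^2$ method for producing such functions on a domain of holomorphy.

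Near each $z\in U$, $v$ is a function of $(z_2,\dots,z_d)$. Its germ defines a holomorphic map $j$ from $U$ to the \'etal\'e space of holomorphic germs over the unit ball of $\C^{d-1}$. Let $X$ be the connected component containing $j(U)$, and let $\pi$ be its projection. Let $\Delta(x)$ be the radius of the largest ball about $x\in X$ on which $\pi$ is a homeomorphism onto a Euclidean ball. The Riemann domain $X$ is a domain of holomorphy. So it is Stein, and $-\log\Delta$ is plurisubharmonic \cite[Section 5.4]{HoC}. Clearly
$$
\Delta(j(z))\geq\dist(z,\partial U).
$$
For large $k$, put $z^k=ie_d/k$, $x_k=j(z^k)$ and $r_k=\Delta(x_k)$. Then $r_k\leq2/k$, since otherwise the Taylor series of $v$ at $z^k$ would extend $v$ across $0$.

Let $\chi_k$ be a cutoff equal to $1$ on $B(x_k,r_k/4)$ and supported in $B(x_k,r_k/2)$, with $|\bar\partial\chi_k|\leq C/r_k$. The weight
$$
W_k=-4\log\Delta+2(d-1)\log|\pi-\pi(x_k)|
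$$
is plurisubharmonic, and $\int|\bar\partial\chi_k|^2e^{-W_k}\leq Cr_k^2$. We apply H\"ormander's $L^2$ estimate on the Stein domain $X$, which lies over a bounded set \cite[Chapter VIII, \S6]{Dem}. It gives $f_k$ with
$$
\bar\partial f_k=\bar\partial\chi_k,\qquad\int_X|f_k|^2e^{-W_k}\leq Cr_k^2,
$$
where $C$ is independent of $k$. Since $e^{-W_k}$ is not integrable at $x_k$, we have $f_k(x_k)=0$. Hence $g_k=(\chi_k-f_k)/r_k$ is holomorphic on $X$, and
$$
g_k(x_k)\geq k/2,\qquad\int_X|g_k|^2\Delta^4\leq C .
$$
The mean value inequality gives $|g_k|\leq C\Delta^{-d-1}$.

Consider the Banach space of holomorphic functions $w$ on $U$ with $D_1w=0$ and $\sup|w|\dist(\cdot,\partial U)^{d+1}<\infty$. The functions $g_k\circ j$ form a bounded sequence in it, and their values at $z^k$ tend to infinity. By the uniform boundedness principle, the space contains a function $w$ for which the sequence $w(z^k)$ is unbounded.

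The class of $w$ lies in $\cO^{-d-1}$ and is annihilated by $D_1$. By assumption it lies in every $\cO^s$. Then $w$ is bounded near $0$, a contradiction.
\end{proof}

\subsection{Singular solutions}

We write $x=(\hat x,x_d)$ for the real variables.

\begin{lemma}\label{l:sing}
Let $\rho=(0,e_d)$. Suppose that $\psi(\hat x)=O(|\hat x|^2)$ is analytic, that $\im\psi\geq0$ for small real $\hat x$, and that
\begin{equation}\label{eq:eik}
q(\hat x,-\psi;\partial\psi,1)=0 .
\end{equation}
Then $Q$ is not analytic hypoelliptic at $\rho$.
\end{lemma}

\begin{proof}
The distribution $w=(x_d+\psi+i0)^{-1/2}$ has a nonzero class in $\cC^{-\infty}$. It is annihilated by $\partial_j-(\partial_j\psi)\partial_d$, $j<d$, and by $(x_d+\psi)\partial_d+\frac12$. These operators define a module $\mathcal M$ as in $(S2)$, where $\Lambda$ is the conormal bundle of the complex hypersurface $x_d+\psi=0$. By $(S2)$, the natural map $\mathcal M\to\cE w\subset\cC^{-\infty}$ is injective.

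By \eqref{eq:eik}, $q$ vanishes on $\Lambda$. In canonical coordinates with $\zeta_1=q$, the manifold $\Lambda$ is thus invariant under $\partial/\partial z_1$. A canonical transformation in the other variables gives $\Lambda=\{z_d=0,\ \zeta'=0\}$. Quantize this change of coordinates and apply $(S1)$ and $(S2)$. We obtain a nonzero element of $\mathcal M$ annihilated by $Q$.
\end{proof}

\begin{proposition}\label{p:nec}
If $Q$ is analytic hypoelliptic at every point of a conic neighborhood of $\rho$, then \eqref{eq:EH} holds.
\end{proposition}

\begin{proof}
Analytic hypoellipticity is invariant under real analytic homogeneous canonical transformations. In each of the two ways in which \eqref{eq:EH} can fail, we construct a function $\psi$ as in Lemma \ref{l:sing}.

{\bf Case 1: $q$ is not of finite type at $\rho$.} Let $\mathfrak g$ be the real Lie algebra generated by $\re q$ and $\im q$ under Poisson brackets. Its elements have degree one and vanish at $\rho$. The fields $H_g$, $g\in\mathfrak g$, and the radial field span a Lie algebra of analytic vector fields. Let $Y$ be its integral manifold through $\rho$, given by Nagano's theorem \cite{Na}.

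All the derivatives of $g\in\mathfrak g$ along these fields vanish at $\rho$, so $g=0$ on $Y$. It follows that $Y$ is conic and isotropic. We choose real canonical coordinates such that $\rho=(0,e_d)$ and
$$
Y=\{x''=0,\ x_d=0,\ \hat\xi=0\},\qquad x''=(x_{l+1},\dots,x_{d-1}).
$$
The field $H_q$ is tangent to $Y^\C$ and is not radial. So $l\geq1$, and we may assume that $\partial_{\xi_1}q(\rho)\neq0$.

By the Cauchy--Kovalevskaya theorem, \eqref{eq:eik} has a solution with $\psi|_{x_1=0}=i\,x''\cdot x''$ and $\partial_1\psi(0)=0$. The corresponding Lagrangian manifold contains $Y^\C\cap\{x_1=0\}$ and is invariant under $H_q$. Hence it contains $Y^\C$, which means that $\psi=O(|x''|^2)$. Therefore
$$
\psi=i\,x''\cdot x''+O(|x_1|\,|x''|^2),
$$
and $\im\psi\geq0$ near $0$. This contradicts Lemma \ref{l:sing}.

{\bf Case 2: $(\overline\Psi)$ fails in every neighborhood of $\rho$.} Take a small neighborhood in which $Q$ is analytic hypoelliptic and of principal type, and real canonical coordinates with $\re q=\xi_1$. Let $b=\im q|_{\xi_1=0}$. Among the points where $b$ changes sign from $+$ to $-$ as $x_1$ increases, choose one at which the order $k$ of the zero in $x_1$ is least. This order is odd.

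For nearby values of the other variables there is again such a change of sign nearby, at a zero of order at least $k$. By the Weierstrass preparation theorem, that zero has order exactly $k$ and is the only one nearby. Thus $b=e\,(x_1-\vartheta)^k$, where $e<0$ and $\vartheta$ is analytic and independent of $x_1$ and $\xi_1$.

Complete $x_1-\vartheta$ and $\xi_1$ to real canonical coordinates in which the chosen point is $(0,e_d)$. Then
$$
q=(1+ic)\xi_1+iex_1^k,
$$
with $c,e$ real on the real domain and $e<0$. Put $x''=(x_2,\dots,x_{d-1})$, and solve \eqref{eq:eik} with $\psi|_{x_1=0}=i\,x''\cdot x''$ and $\partial_1\psi(0)=0$. We have $\partial_1\psi=-iex_1^k/(1+ic)$, and the imaginary part of $-ie/(1+ic)$ is positive at the base point. Hence, for small real $\hat x$,
$$
\im\psi\geq|x''|^2+c_1x_1^{k+1}\geq0,\qquad c_1>0 .
$$
This again contradicts Lemma \ref{l:sing}.
\end{proof}

\section{Proof of Theorems \ref{t:2} and \ref{t:3}}

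Under $(H3)$, the operator $Q$ of Theorem \ref{t:1} is scalar, and its principal symbol is a nonvanishing multiple of $q$.

\begin{proof}[Proof of Theorem \ref{t:2}]
By Lemma \ref{l:D1}, two operators whose principal symbols are nonvanishing multiples of $q$ differ by elliptic factors on the left and on the right. Thus (i) follows from Theorem \ref{t:1}.

If $P$ is $C^\infty$ hypoelliptic at $\rho$, its kernel in $\cC^{-\infty}$ lies in every $\cC^s$. By Theorem \ref{t:1} the same is true for $Q$. Proposition \ref{p:sm} shows that $Q$ is injective, and so is $P$. This proves (ii).

For (iii), note that $P$ is elliptic off $\Sigma$, and that $(H1)$ and $(H2)$ hold at the points of $\Sigma$ near $\rho$. At these points \eqref{eq:gap} persists with a smaller constant, so $q$ is the only eigenvalue which can vanish. Where $q\neq0$, Theorem \ref{t:1} with $N=0$ gives analytic hypoellipticity. Where $q=0$, we can apply (i).

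Thus $P$ is analytic hypoelliptic near $\rho$ if and only if an operator with principal symbol $q$ is. The necessity of \eqref{eq:EH} is Proposition \ref{p:nec}. Conversely, \eqref{eq:EH} at $\rho$ implies the same condition at the nearby zeros of $q$. At each of them the operator loses less than one derivative, so Proposition \ref{p:sm} applies.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{t:3}]
We may assume that $m=1$ and $1<r<2$. Let $I=\{\alpha\}$, and let $v\in\bigcup_{s'}\cO_0^{s'}$ satisfy $Qv\in\cO_0^s$. By \eqref{eq:PE} and Lemma \ref{l:sob},
$$
PEv=t^\alpha Qv\in\cO^{s+\ell_\alpha}.
$$
The assumption on $P$ gives $Ev\in\cO^{s+\ell_\alpha+1-r}$. Applying Lemma \ref{l:sob} again, we get $v=REv\in\cO_0^{s+1-r}$.

So $Q$, which has order $0$, loses $r-1<1$ derivatives at $\rho$. By the Egorov--H\"ormander theorem, \eqref{eq:EH} holds. In particular $q$ is of principal type, and Theorem \ref{t:2}(iii) applies.
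\end{proof}

The second part of Theorem \ref{t:3} is proved in the next section.

\section{Some related model operators}

\subsection{Sharpness of Theorem \ref{t:3}}

We use the real variables $(t,y_1,y_2)\in\R^\nu\times\R^2$. Let $\rho$ be the point over the origin with $\tau=0$, $\eta_1=0$, $\eta_2=1$. Put $Z_j=D_{t_j}-it_jD_{y_2}$, and consider the second order operators
\begin{align*}
P_1&=Z_1^*Z_1+D_{y_2}^{-1}D_{y_1}^2+1&&(\nu=1),\\
P_2&=Z_1^*Z_1+2Z_2^*Z_2-4D_{y_2}+D_{y_1}\\
&\qquad+iD_{y_2}^{-1}\big((Z_1^{*})^2Z_2+Z_2^*Z_1^2\big)&&(\nu=2).
\end{align*}
Both satisfy $(H1)$ and $(H2)$ near $\rho$, with $\Sigma=\{t=\tau=0\}$. For $P_1$ we have $q_\alpha=2\alpha\eta_2+\eta_1^2/\eta_2$, so $I=\{0\}$. For $P_2$ we have $q_\alpha=2(\alpha_1+2\alpha_2-2)\eta_2+\eta_1$, so $I=\{(2,0),(0,1)\}$.

\begin{proposition}
At $\rho$, the operator $P_1$ loses $2$ derivatives and $P_2$ loses $3/2$ derivatives. Neither is analytic hypoelliptic at $\rho$.
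\end{proposition}

\begin{proof}
After Fourier transformation in $y$, and for $\eta_2>0$, the operators $(2\eta_2)^{-1/2}Z_j$ are the annihilation operators of an orthonormal basis of Hermite functions $h_\alpha(t;\eta_2)$. The span of the $h_\alpha$, $\alpha\in I$, and its orthogonal complement are invariant under $P_j$. On this span $P_j$ acts by
$$
Q_1=1+\frac{\eta_1^2}{\eta_2},\qquad
Q_2=\eta_1+4i\eta_2^{1/2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Near $\rho$ we have $Q_1^{-1}\in S^0_{1/2,0}$ and $Q_2^{-1}\in S^{-1/2}_{1/2,0}$.

Let $\mathcal H$ be the Hermite operator which multiplies partial Fourier transforms by the $h_\alpha$, $\alpha\in I$. The operators $\mathcal H$ and $\mathcal H^*$ preserve microlocal Sobolev regularity \cite{B74}, and $\mathcal H^*P_j=Q_j\mathcal H^*$. Suppose that $P_ju\in H^s$ at $\rho$. Then $\mathcal H^*u\in H^{s'}$ at $\rho$, where $s'=s$ for $j=1$ and $s'=s+\frac12$ for $j=2$. Hence
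$$
(P_j+D_{y_2}\mathcal H\mathcal H^*)u\in H^{s'-1}\quad\text{at }\rho .
$$
The operator on the left belongs to Boutet de Monvel's class $OPS^{2,2}$, and its localized operator at $\rho$ is invertible. By \cite{B74} it has a microlocal parametrix which gains one derivative. Thus $u\in H^{s'}$ at $\rho$, which gives the stated losses.

Now set
$$
u(t,y)=\int_1^\infty e^{i\lambda y_2+c\lambda^{1/2}y_1-\lambda^{3/4}}\,h(t;\lambda)\,d\lambda ,
$$
with $c=1$, $h=h_0$ for $P_1$, and with $c=4$, $h=h_{(2,0)}+h_{(0,1)}$ for $P_2$. The formulas for $Q_j$ show that the differential operator $D_{y_2}P_j$ annihilates the smooth function $u$. Hence $\rho\notin WF_a(P_ju)$.

The function $u$ is holomorphic for $\im y_2>|\im t|^2/2$. So $WF_a(u)$ contains at most the ray through $\rho$ over the origin. On the other hand, $h(0;\lambda)$ is a nonzero multiple of $\lambda^{\nu/4}$, and therefore
$$
|D_{y_2}^ku(0)|=C\int_1^\infty\lambda^{k+\nu/4}e^{-\lambda^{3/4}}d\lambda\geq c_1^{k+1}k!^{4/3}.
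$$
Thus $u$ is not analytic at $0$, and $\rho\in WF_a(u)$.
\end{proof}

This completes the proof of Theorem \ref{t:3}.

\subsection{Arbitrary effective operators}\label{ss:univ}

Let $Q$ be any $N\times N$ analytic system of order $0$ on $\R^d$ with $\sigma_0(Q)(\rho)=0$. Write it in admissible coordinates, with domain $\{\delta_0>0\}$. Add variables $t\in\C^N$, put $\delta=\delta_0-|t|^2$, and consider
$$
P=\sum_j\theta_{jj}-1+\sum_{j,k}Q_{jk}\theta_{jk}.
$$
On the half conormal bundle of $\{\delta=0\}$ we have $it\cdot\tau=2\lambda|t|^2$. So, through Proposition \ref{p:T}, $P$ is a scalar operator on $\R^{d+N}$ satisfying $(H1)$ and $(H2)$. Since
$$
P\Big(\sum_kt_kv_k\Big)=\sum_jt_j(Qv)_j ,
$$
its effective operator is $Q$. Thus every such system occurs in Theorem \ref{t:1}.

\end{document}
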